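\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.25in,left=1.1in,right=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\mathcal G}
\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\n}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of strong solvability for an undamped beam\\ coupled to the two-dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A viscous incompressible fluid fills a periodic channel whose lid is an undamped elastic beam. Schwarzacher and Su proved that large data produce a unique strong solution for as long as the beam stays off the bottom, with a bound that is linear in the higher norms of the data. We give a short proof of this theorem. After a Piola transformation the system is a single equation built from three multilinear forms. They satisfy the usual two-dimensional Navier--Stokes bounds and depend smoothly on the height in the energy norm. The time-derivative estimate and uniqueness then take a few lines each, and the construction needs no fixed-point argument. The resulting constant is independent of the length of the time interval.
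\end{abstract}

\section{Introduction}

An undamped beam does not smooth its own motion. When it closes a channel filled with a viscous fluid, all the dissipation takes place in a domain whose shape is decided by the beam. Schwarzacher and Su \cite{SS} showed that in two dimensions this dissipation is enough to propagate regularity up to the first contact with the bottom. Their idea is to differentiate the system in time and to close the estimate with Ladyzhenskaya's inequality. We keep this idea and shorten the proof in the following ways.
\begin{itemize}
\item In \cite[Section 3]{SS} the differentiated system produces nine remainders, which are expanded into several dozen integrals. Here there are four terms, and they are estimated together.
\item The construction in \cite[Section 4]{SS} uses a Stokes eigenbasis with its projections, a decoupled second-order system and Schauder's theorem. Here it uses one autonomous first-order ODE.
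\item Uniqueness follows from the same short computation. No weak--strong uniqueness theorem is needed.
\item No Stokes theory of fractional order is needed. The fractional bounds are interpolated from an estimate for the velocity in $L^2(0,T;H^3)$.
\end{itemize}

For a viscoelastic beam, global strong solutions are due to Grandmont and Hillairet \cite{GH}. Without damping, local strong solutions were obtained in \cite{GHL} for the wave equation and for a beam with rotational inertia, and in \cite{BT1,BT2} for the present beam. Global weak solutions that allow contact were constructed in \cite{CGH}, and weak--strong uniqueness was studied in \cite{SSr}. Breit, Mensah, Schwarzacher and Su \cite{BMSS} extended the method of \cite{SS} to shells, using regularization, difference quotients and a contraction argument. Recently Liu \cite{Liu} proved that contact does not occur in finite time and treated rougher data, building on the theorem of \cite{SS}. We neither use nor reprove these results.

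{\em The main simplification is to treat the geometry as a smooth parameter.} Functions in $H^1$ of the horizontal variable alone are multipliers on $H^1$ of the strip. The transformed equation therefore depends smoothly on the height in $H^2$. Differentiating its coefficients in time costs exactly the $H^2$-norm of the beam velocity, which is part of the differentiated energy.

Several ingredients are borrowed. The multiplier inequality is used in \cite{GH} to control the change of variables. The Piola transform is a standard tool in this field \cite{LR}, and the solenoidal unknown used below also appears in \cite{SS,Liu}. Differentiating a Galerkin system in time and placing the initial velocity in the basis are classical devices \cite{Lad,Lions}. Gaining fractional regularity of the structure from the trace of the fluid dissipation is an idea of Muha and Schwarzacher \cite{MS}; see also \cite{Liu}. Apart from standard functional analysis, we quote only two facts on the {\em steady} Stokes system. They are stated in Subsection~\ref{ss:stokes}.

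\subsection{Statement of the problem}
Let $\T=\mathbb R/L\mathbb Z$. For a positive function $h$ on $\T$ put
\[
\Om_h=\{(x,y):x\in\T,\ 0<y<h(x)\},\qquad \nu=(-\prt_xh,1).
\]
Fix $\rho_f,\rho_s,\mu,\alpha>0$ and $\beta\ge0$, and let $K=\alpha\prt_x^4-\beta\prt_x^2$. The velocity $u=(u^1,u^2)$, the pressure $p$ and the height $h$ satisfy
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_f(\prt_tu+u\cdot\nabla u)-\mu\Delta u+\nabla p=0,\qquad \Div u=0&&\text{in }\Om_{h(t)},\\
&\rho_s\prt_t^2h+Kh=\phi:=-e_2\cdot\big(\mu(\nabla u+\nabla u^\top)-p\,\mathbb I\big)\big|_{y=h}\,\nu&&\text{on }\T,\\
&u|_{y=0}=0,\qquad u|_{y=h}=\prt_th\,e_2,\\
&(u,h,\prt_th)|_{t=0}=(u_0,h_0,h_1).
\end{aligned}\right.
\end{equation}
The data are assumed to be compatible:
\begin{equation}\label{comp}
\min h_0>0,\qquad \Div u_0=0,\qquad u_0|_{y=0}=0,\qquad u_0|_{y=h_0}=h_1e_2 .
\end{equation}
In particular $\int_\T h_1=0$. A {\em strong solution} on $[0,T]$ is a triple that satisfies \eqref{sys} almost everywhere, such that $h\in L^2(0,T;H^4)\cap H^2(0,T;L^2)$ is positive on $[0,T]\times\T$, and $u,\nabla u,\nabla^2u,\prt_tu,p,\nabla p$ are square integrable over the moving domain.

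\subsection{Main result}
We write $L^q_tX$ for $L^q(0,T;X)$. Spatial norms of $u$ and $p$ are taken over $\Om_{h(t)}$, and those of $h$ over $\T$.

\begin{thm}\label{main}
Let $u_0\in H^2(\Om_{h_0})$, $h_0\in H^4(\T)$ and $h_1\in H^2(\T)$ satisfy \eqref{comp}, and set
\[
Z^2=\n{u_0}_{H^2}^2+\n{h_0}_{H^4}^2+\n{h_1}_{H^2}^2 .
\]
There is $T^*\in(0,\infty]$ such that \eqref{sys} has a unique strong solution on $[0,T]$ for every $T<T^*$. If $T^*<\infty$, then $\min_xh(t,x)\to0$ as $t\uparrow T^*$. Whenever $T<T^*$ and $h\ge h_{\min}>0$ on $[0,T]\times\T$,
\begin{equation}\label{mainest}
\begin{aligned}
&\n{\prt_tu}_{L^\infty_tL^2}^2+\n{\nabla\prt_tu}_{L^2_tL^2}^2+\n{\prt_t^2h}_{L^\infty_tL^2}^2+\n{\prt_th}_{L^\infty_tH^2}^2+\n{h}_{L^\infty_tH^4}^2\\
&\quad+\n{u}_{L^\infty_tH^2}^2+\n{u}_{L^4_tH^{5/2}}^2+\n{p}_{L^\infty_tH^1}^2+\n{p}_{L^4_tH^{3/2}}^2\le CZ^2 .
\end{aligned}
\end{equation}
The constant $C$ depends only on $h_{\min}$, $\n{u_0}_{L^2}$, $\n{h_0}_{H^2}$, $\n{h_1}_{L^2}$ and $L,\rho_f,\rho_s,\mu,\alpha,\beta$.
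\end{thm}

This is \cite[Theorem 1.1]{SS}, with one misprint corrected. The statement printed there lists $\n{h_0}_{L^2}$ among the arguments of $C$, whereas its proof uses the energy norm $\n{h_0}_{H^2}$; see \cite[Theorem 4.4]{SS}. Remark~\ref{rem:constant} shows that the estimate is false with $\n{h_0}_{L^2}$, so the correction is necessary. Our proof also bounds $\n u_{L^2_tH^3}^2+\n p_{L^2_tH^2}^2+\n{\prt_th}_{L^2_tH^{5/2}}^2$ by $CZ^2$.

\subsection{Organization of the paper}
Section~\ref{s:prep} rewrites \eqref{sys} as one equation on a fixed space and records its energy estimate. Section~\ref{s:time} contains the time-derivative estimate and uniqueness. In Section~\ref{s:constr} we construct the solution and derive its spatial regularity.

\section{Preparation and preliminaries}\label{s:prep}

\subsection{Notation}
Dots denote time derivatives, and primes on functions of one space variable denote derivatives in that variable. We use $\nabla^\perp=(-\prt_y,\prt_x)$ and $\curl\varphi=\prt_x\varphi^2-\prt_y\varphi^1$. For $\delta,R>0$ we consider the convex set of heights
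\[
\G=\{h\in H^2(\T):\ h\ge\delta,\ \n h_{H^2}\le R\}.
\]
Constants hidden in $\lesssim$ and $\simeq$ depend only on $\delta$, $R$ and the fixed parameters. The elastic form is $k(f,g)=\int_\T(\alpha f''g''+\beta f'g')$. If $g$ has mean zero, then $k(g,g)\simeq\n g_{H^2}^2$.

On the strip $\Om=\T\times(0,1)$, with coordinates $(x,z)$, let
\[
V=\{v\in H^1(\Om)^2:\ \Div v=0,\ v|_{z=0}=0,\ v^1|_{z=1}=0\},\qquad \gamma v=v^2|_{z=1},
\]
with the $H^1$-norm. The trace $\gamma v\in H^{1/2}(\T)$ has mean zero. We identify $v$ with the pair $(v,\gamma v)$ in $H=L^2(\Om)^2\times L^2(\T)$. Ladyzhenskaya's inequality and the embedding $H^{1/4}(\T)\subset L^4(\T)$ give
\begin{equation}\label{lady}
[v]:=\n v_{L^4(\Om)}+\n{\gamma v}_{L^4(\T)}\lesssim\n v_H^{1/2}\n v_V^{1/2}.
\end{equation}
Finally, $W=\{v\in V:\gamma v\in H^2(\T)\}$ carries the graph norm. Every $g\in H^2(\T)$ with mean zero has a lifting $\ell g\in W$. Indeed, if $G$ is the mean-zero primitive of $g$, then
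\begin{equation}\label{lift}
\ell g=\big(6z(z-1)G,\ (3z^2-2z^3)g\big)\quad\text{satisfies}\quad\gamma\ell g=g,\qquad\n{\ell g}_V\lesssim\n g_{H^1}.
\end{equation}

\subsection{Change of variables}
Since $\sup_x\n{f(x,\cdot)}_{L^2(0,1)}\lesssim\n f_{H^1(\Om)}$, every function $c=c(x)$ satisfies
\begin{equation}\label{mult}
\n{cf}_{L^2}\lesssim\n c_{L^2(\T)}\n f_{H^1},\qquad\text{and hence}\qquad\n{cf}_{H^1}\lesssim\n c_{H^1(\T)}\n f_{H^1}.
\end{equation}
For $h\in\G$ and $f$ on $\Om_h$ let $\hat f(x,z)=f(x,h(x)z)$. Then
\[
\widehat{\nabla f}=\nabla_h\hat f,\qquad\nabla_h=\Big(\prt_x-\frac{zh'}h\prt_z,\ \frac1h\prt_z\Big).
\]
By \eqref{mult}, $\n f_{H^j(\Om_h)}\simeq\n{\hat f}_{H^j(\Om)}$ for $j=0,1,2$. Consequently \eqref{mult}, the Poincar\'e and trace inequalities, and the interpolation inequalities
\begin{equation}\label{interp}
\n f_{L^4}^2+\n f_{H^{1/2}}^2\lesssim\n f_{L^2}\n f_{H^1},\qquad\n f_{L^\infty}^2+\n f_{H^1}^2\lesssim\n f_{L^2}\n f_{H^2}
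\end{equation}
hold on $\Om_h$, uniformly for $h\in\G$. Fractional norms on $\Om_h$ are those of Slobodeckij.

The Piola transform $u=P_hv$ is defined by
\[
\hat u=M_hv,\qquad M_h=\begin{pmatrix}1/h&0\\ zh'/h&1\end{pmatrix},\qquad M_h^{-1}=\begin{pmatrix}h&0\\ -zh'&1\end{pmatrix}.
\]
It is an isomorphism in $L^2$, in $L^4$ and, by \eqref{mult}, in $H^1$, uniformly on $\G$. Moreover $\widehat{\Div u}=h^{-1}\Div v$. Thus $P_h$ maps $V$ onto the solenoidal $H^1$ fields that vanish on the bottom and are vertical on the top, and $u|_{y=h}=\gamma v\,e_2$.

Now let $h$ and $v$ depend on time, and put $\xi=y\dot h/h$. The chain rule shows that $\prt_t\hat u$ is the pull-back of $\prt_tu+\xi\prt_yu$. Differentiating the matrix shows that $(\prt_tM_h)v$ is the pull-back of $u^1\nabla^\perp\xi$. Since $\Div u=0$ gives $-\prt_yu=\nabla^\perp u^1$, we obtain
\begin{equation}\label{dt}
\prt_tu=P_h\dot v+\nabla^\perp(\xi u^1).
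\end{equation}
Note that $\xi u^1$ vanishes on $\prt\Om_h$.

\subsection{The equation without pressure}
For $v,\tilde v,w\in V$ write $u=P_hv$, $\tilde u=P_h\tilde v$, $\varphi=P_hw$ and $\xi=y\,\gamma v/h$. Define
\begin{align*}
m_h(v,w)&=\rho_f\int_{\Om_h}u\cdot\varphi+\rho_s\int_\T\gamma v\,\gamma w,\qquad\qquad a_h(v,w)=\mu\int_{\Om_h}\nabla u:\nabla\varphi,\\
b_h(v,\tilde v,w)&=\rho_f\int_\T\gamma v\,\gamma\tilde v\,\gamma w-\rho_f\int_{\Om_h}\Big((u\cdot\nabla)\varphi\cdot\tilde u+\xi\,\tilde u^1\curl\varphi\Big).
\end{align*}
The formula for $m_h$ makes sense on all of $H$. For $v\in W$, integration by parts gives
\begin{equation}\label{Q}
b_h(v,v,w)=\rho_f\int_{\Om_h}Q\cdot\varphi,\qquad Q:=u\cdot\nabla u+\nabla^\perp(\xi u^1).
\end{equation}

Suppose that $u\in H^2$ and $p\in H^1$. Differentiating $u^1(x,h(x))=0$ shows that $\nu\cdot\prt_yu=\Div u=0$ on the top. Hence $\phi=(p-\mu\,\nu\cdot\nabla u^2)|_{y=h}$. Green's formula and \eqref{mult} now give
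\begin{equation}\label{green}
\int_{\Om_h}(-\mu\Delta u+\nabla p)\cdot\varphi=a_h(v,w)+\int_\T\phi\,\gamma w,\qquad\n\phi_{H^{1/2}}\lesssim\n u_{H^2}+\n p_{H^1}.
\end{equation}

A strong solution has $\dot h\in L^2_tH^2\cap C([0,T];H^1)$ by interpolation. By \eqref{mult} and \eqref{dt}, the field $v=P_h^{-1}u$ therefore lies in $H^1(0,T;H)\cap L^2(0,T;W)$. By \eqref{dt}--\eqref{green} it satisfies, for almost every $t$,
\begin{equation}\label{eq}
\dot h=\gamma v,\qquad m_h(\dot v,w)+b_h(v,v,w)+a_h(v,w)+k(h,\gamma w)=0\quad\text{for all }w\in W,
\end{equation}
with $h(0)=h_0$ and $v(0)=v_0:=P_{h_0}^{-1}u_0\in W$.

\begin{lem}\label{forms}
Let $h\in\G$.
\begin{enumerate}
\item[\rm(a)] We have $m_h(v,v)\simeq\n v_H^2$, $a_h(v,v)\simeq\n v_V^2$ and
\[
|m_h(v,w)|\lesssim\n v_H\n w_H,\quad|a_h(v,w)|\lesssim\n v_V\n w_V,\quad|b_h(v,\tilde v,w)|\lesssim[v][\tilde v]\n w_V .
\]
\item[\rm(b)] The forms depend smoothly on positive $h\in H^2(\T)$. Their derivatives in a direction $\eta$ obey the upper bounds in {\rm(a)} with the additional factor $\n\eta_{H^2}$. So do the differences of their values at $h$ and $\tilde h\in\G$, with $\eta=h-\tilde h$.
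\item[\rm(c)] For $v\in W$ and $w\in V$, the derivative of $m_h(w,w)$ in the direction $\gamma v$ equals $2b_h(v,w,w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the inequalities of H\"older and Poincar\'e.

For (b), pull the integrals back to $\Om$. Then $h$ enters only through the Jacobian $h$ and the coefficients of $M_h$ and $\nabla_h$, that is, through multiplication by $h$, $1/h$ and $h'/h$. These are smooth functions of $h\in H^2$ with values in the algebra $H^1(\T)$, and they are bounded on $\G$ together with their first derivatives. Multiplication by an element of $H^1(\T)$ is bounded on $L^2(\Om)$, $L^4(\Om)$ and $H^1(\Om)$. So the product rule gives the bounds for the derivatives. The bounds for differences follow because $\G$ is convex.

For (c), move $h$ with velocity $\gamma v$ and keep $w$ fixed. Then $\prt_t\varphi=\nabla^\perp(\xi\varphi^1)$ by \eqref{dt}, and the transport formula gives
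\[
\ddt m_h(w,w)=\rho_f\int_\T\gamma v\,(\gamma w)^2-2\rho_f\int_{\Om_h}\xi\varphi^1\curl\varphi .
\]
This equals $2b_h(v,w,w)$, because $\int_{\Om_h}(u\cdot\nabla)\varphi\cdot\varphi=\frac12\int_\T\gamma v\,(\gamma w)^2$.
\end{proof}

If $\dot h=\gamma v$ with $v\in L^2_tW$, and $w\in H^1(0,T;H)\cap L^2_tV$, then (c) and the chain rule yield
\begin{equation}\label{chain}
\frac12\ddt m_h(w,w)=m_h(\dot w,w)+b_h(v,w,w).
\end{equation}

\subsection{Energy estimate and continuity in time}\label{ss:energy}
Fix $0<\delta<\min h_0$ and a finite-dimensional space $W_N\subset W$ that contains $v_0$. We impose \eqref{eq} only for $w\in W_N$, and look for $v(t)\in W_N$ and $h(t)\in h_0+\gamma W_N$ with the exact initial values $v_0$ and $h_0$. Since $m_h$ is positive definite, this is an autonomous ODE with smooth right-hand side on the set $\{h>0\}$. We call its solution the {\em discrete solution}.

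Taking $w=v$ and using \eqref{chain}, we get
\[
\frac12\ddt\big(m_h(v,v)+k(h,h)\big)+a_h(v,v)=0 .
\]
The mean of $h$ is conserved. Hence there is an $R$, depending only on $\n{u_0}_{L^2}$, $\n{h_0}_{H^2}$, $\n{h_1}_{L^2}$ and the fixed parameters, that bounds the initial energy, $\n h_{H^2}$ and $\n{\dot h}_{L^2}$. We fix this $R$. The discrete solution therefore exists up to the first time $T_N$ at which $\min_xh=\delta$, where $T_N=\infty$ if there is no such time. On $[0,T_N)$ we have $h\in\G$ and
\begin{equation}\label{energy}
\sup_t\n v_H^2+\int\n v_V^2\,\mathrm dt\lesssim1 .
\end{equation}
Moreover, the inequality $\n g_{L^\infty}^2\lesssim\n g_{L^2}\n g_{H^1}$ on $\T$ gives
\begin{equation}\label{holder}
\n{h(t)-h(s)}_{L^\infty}\le C_R|t-s|^{1/2},
\end{equation}
with $C_R$ independent of $\delta$ and $W_N$. In particular $T_N\ge(\min h_0-\delta)^2/C_R^2$. We also note that $Z\ge\delta\sqrt L\gtrsim1$.

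\section{The time-derivative estimate}\label{s:time}

\subsection{The initial acceleration}
The following bound for the quadratic terms is used now at $t=0$, and again in Section~\ref{s:constr}.

\begin{lem}\label{quad}
Let $h\in\G$ and $v\in W$, with $\n v_H\lesssim1$ and $u=P_hv\in H^2$. For every $\eps\in(0,1]$,
\[
\n{u\cdot\nabla u}_{L^2}+\n{\nabla^\perp(\xi u^1)}_{L^2}\lesssim\eps\n u_{H^2}+\eps^{-1}\big(\n{\gamma v}_{H^2}+\n v_V^2\big).
\]
\end{lem}

\begin{proof}
Put $U=(u,\xi)$. Since $\hat\xi=z\gamma v$, we have $\n\xi_{H^j}\lesssim\n{\gamma v}_{H^j}$ for $j\le2$. Hence $\n U_{L^2}\lesssim1$ and $\n U_{H^1}^2\lesssim\n v_V^2+\n{\gamma v}_{H^2}$. By \eqref{interp}, the left-hand side is bounded by a multiple of
\[
\n U_{L^4}\n{\nabla U}_{L^4}\lesssim\n U_{H^1}\n U_{H^2}^{1/2}\le\eps\n U_{H^2}+\eps^{-1}\n U_{H^1}^2 .\qedhere
\]
\end{proof}

By \eqref{interp}, $\n{v_0}_V^2\lesssim\n{u_0}_{L^2}\n{u_0}_{H^2}\lesssim Z$. Now use \eqref{Q} with Lemma~\ref{quad}, then \eqref{green} with $p=0$, and the identity $k(h_0,g)=\int_\T g\,Kh_0$. They give
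\[
|b_{h_0}(v_0,v_0,w)|+|a_{h_0}(v_0,w)|+|k(h_0,\gamma w)|\lesssim Z\n w_H\qquad\text{for all }w\in W .
\]
Choosing $w=\dot v(0)$ in the discrete equation, we conclude that
\begin{equation}\label{init}
\n{\dot v(0)}_H\lesssim Z .
\end{equation}

\subsection{Differentiating the equation}

\begin{prop}\label{key}
On $[0,T_N)$ the discrete solution satisfies, uniformly in $W_N$,
\begin{equation}\label{keyest}
\sup_t\big(\n{\dot v}_H^2+\n{\dot h}_{H^2}^2+\n v_V^4\big)+\int\n{\dot v}_V^2\,\mathrm dt\lesssim Z^2 .
\end{equation}
\end{prop}

\begin{proof}
Let
\[
Y=m_h(\dot v,\dot v)+k(\dot h,\dot h)\simeq\n{\dot v}_H^2+\n{\dot h}_{H^2}^2 .
\]
Differentiate \eqref{eq} in time and then take $w=\dot v\in W_N$. Write $\dot a_h$ and $\dot b_h$ for the derivatives of the forms in the direction $\dot h$. By Lemma~\ref{forms}(c) and \eqref{chain},
\[
\tfrac12\dot Y+a_h(\dot v,\dot v)=-2b_h(v,\dot v,\dot v)-b_h(\dot v,v,\dot v)-\dot b_h(v,v,\dot v)-\dot a_h(v,\dot v).
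\]
By Lemma~\ref{forms}(a),(b), \eqref{lady} and $\n v_H\lesssim1$, the right-hand side is bounded by a multiple of
\[
\Big([v][\dot v]+\n{\dot h}_{H^2}\big([v]^2+\n v_V\big)\Big)\n{\dot v}_V\lesssim\n v_V^{1/2}Y^{1/4}\n{\dot v}_V^{3/2}+\n v_VY^{1/2}\n{\dot v}_V .
\]
Young's inequality gives
\[
\dot Y+a_h(\dot v,\dot v)\le C\n v_V^2\,Y .
\]
Here $\int\n v_V^2\lesssim1$ by \eqref{energy}, and $Y(0)\lesssim Z^2$ by \eqref{init}. Gr\"onwall's lemma bounds $\sup Y+\int\n{\dot v}_V^2$ by $CZ^2$. Finally,
\[
\n{v(t)}_V^2\le\n{v_0}_V^2+2\int\n v_V\n{\dot v}_V\,\mathrm dt\lesssim Z .\qedhere
\]
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{unique}
Two strong solutions on $[0,T]$ with the same data coincide.
\end{prop}

\begin{proof}
Let $(h,v)$ and $(\tilde h,\tilde v)$ be the corresponding solutions of \eqref{eq}. In this proof the constants may depend on both of them. Both heights stay in some set $\G$, and $\n{\tilde v}_H$ is bounded. Put $w=v-\tilde v$, $\eta=h-\tilde h$ and
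\[
Y=m_h(w,w)+k(\eta,\eta)\simeq\n w_H^2+\n\eta_{H^2}^2 .
\]
Subtract the equations and test with $w$. By \eqref{chain},
\[
\tfrac12\dot Y+a_h(w,w)=-b_h(w,\tilde v,w)-(m_h-m_{\tilde h})(\prt_t\tilde v,w)-(b_h-b_{\tilde h})(\tilde v,\tilde v,w)-(a_h-a_{\tilde h})(\tilde v,w).
\]
By Lemma~\ref{forms} and \eqref{lady}, the right-hand side is bounded by a multiple of
\[
\n{\tilde v}_V^{1/2}Y^{1/4}\n w_V^{3/2}+\big(\n{\prt_t\tilde v}_H+\n{\tilde v}_V\big)Y^{1/2}\n w_V .
\]
Hence $\dot Y\lesssim(\n{\tilde v}_V^2+\n{\prt_t\tilde v}_H^2)Y$. The coefficient is integrable and $Y(0)=0$, so $Y=0$. The fluid equation then determines $\nabla p$, and the beam equation determines the remaining constant.
\end{proof}

\section{Construction of a strong solution}\label{s:constr}

\subsection{Galerkin approximations and limit passage}

\begin{prop}\label{exist}
For $0<\delta<\min h_0$ there are $T_\delta\in(0,\infty]$ and a solution $(h,v)$ of \eqref{eq} on $[0,T_\delta)$ with initial values $(h_0,v_0)$. It satisfies \eqref{energy}, \eqref{holder}, \eqref{keyest} and $h(t)\in\G\cap H^3$ for all $t$. If $T_\delta<\infty$, then $\min_xh(t,x)\to\delta$ as $t\uparrow T_\delta$.
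\end{prop}

\begin{proof}
Choose a dense sequence $(w_j)_{j\ge0}$ in $W$ with $w_0=v_0$. For $N\ge2$ let $(h_N,v_N)$ be the discrete solution for
\[
W_N=\operatorname{span}\{w_j,\ \ell\gamma w_j:\ j\le N\}.
\]
Along a subsequence, $T_N\to T_\delta\in(0,\infty]$ and $v_N\rightharpoonup v$ in $H^1(0,T;V)$ for every $T<T_\delta$. Put $h=h_0+\int_0^t\gamma v$. For every $t<T_\delta$ we then have $v_N(t)\rightharpoonup v(t)$ in $V$ and $h_N(t)\rightharpoonup h(t)$ in $H^2$. By compact embeddings, $[v_N(t)-v(t)]\to0$ and $h_N(t)\to h(t)$ in $H^1$. The bounds pass to the limit. The claim on $\min_xh$ follows from \eqref{holder} and $\min_xh_N(T_N)=\delta$.

To pass to the limit in the forms we need strong convergence of the heights in $H^2$. Fix $t$. For $g\in\gamma W_N$ the lifting $\ell g$ belongs to $W_N$. Testing with it, and using \eqref{lift}, Lemma~\ref{forms}(a) and \eqref{keyest}, we get
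\begin{equation}\label{H3}
|k(h_N,g)|\le CZ\n g_{H^1}.
\end{equation}
For $M\le N$ we may take $g=h_N-h_M$, so that
\[
k(h_N,h_N)\le k(h_N,h_M)+CZ\n{h_N-h_M}_{H^1}.
\]
Letting $N\to\infty$ and then $M\to\infty$ gives $\limsup k(h_N,h_N)\le k(h,h)$. Hence $h_N(t)\to h(t)$ in $H^2$. Also, \eqref{H3} passes to the limit and extends by density to all $g\in H^2$ with mean zero. Thus $Kh(t)\in H^{-1}$, which means that $h(t)\in H^3$.

By Lemma~\ref{forms}(b) and dominated convergence, each term of \eqref{eq} now converges weakly in $L^2(0,T)$ for fixed $w\in\bigcup_NW_N$. By density, \eqref{eq} holds for all $w\in W$.
\end{proof}

\subsection{The steady Stokes system}\label{ss:stokes}
Consider
\begin{equation}\label{stokes}
-\mu\Delta u+\nabla p=f,\quad\Div u=0\quad\text{in }\Om_h,\qquad u|_{y=0}=0,\quad u|_{y=h}=ge_2 .
\end{equation}
We quote two results.
\begin{itemize}
\item[(S1)] Let $j\in\{0,1\}$, $1<q\le2$, $h\in C^{j+2}$ with $h>0$, $f\in W^{j,q}$ and $g\in W^{j+2-1/q,q}$. Then every weak solution $(u,p)\in H^1\times L^2$ lies in $W^{j+2,q}\times W^{j+1,q}$. This is the classical interior and boundary regularity \cite[Theorems IV.4.1 and IV.5.1]{Galdi}. It is local, so it applies in the periodic setting.
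\item[(S2)] Uniformly for $h\in\G$, every solution $(u,p)\in H^2\times H^1$ satisfies
\[
\n u_{H^2}+\n{p-\bar p}_{H^1}\lesssim\n f_{L^2}+\n g_{H^{3/2}},
\]
where $\bar p$ is the mean of $p$. This is the elliptic lemma of Grandmont and Hillairet \cite{GH} (end of Section~3 in the arXiv version).
\end{itemize}
One tangential derivative raises (S2) by one order, with explicit dependence on $h$.

\begin{lem}\label{third}
Let $h\in\G\cap H^4$, $f\in H^1$ and $g\in H^{5/2}$. Every solution $(u,p)\in H^2\times H^1$ of \eqref{stokes} satisfies
\[
\n u_{H^3}+\n{\nabla p}_{H^1}\lesssim\mathcal R:=\n f_{H^1}+\n g_{H^{5/2}}+\n h_{H^3}\n u_{H^2}+\n h_{H^4}\n u_{H^1}.
\]
\end{lem}

\begin{proof}
By (S1), $(u,p)\in H^3\times H^2$. Since $\n h_{H^3}\gtrsim1$, only $\nabla^3u$ and $\nabla^2p$ need to be estimated. We write $F\equiv F'$ when $\n{F-F'}_{L^2}\lesssim\mathcal R$.

Let $\theta=yh'/h$. The field $X=\prt_x+\theta\prt_y$ is tangent to $\prt\Om_h$. For $j=1,2,3$ we have $|\nabla^j\theta|\le c_j(x)$, where
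\[
\n{c_1}_{L^2}\lesssim1,\qquad\n{c_1}_{L^\infty}\lesssim\n h_{H^3},\qquad\n{c_2}_{L^\infty}+\n{c_3}_{L^2}\lesssim\n h_{H^4}.
\]
With \eqref{mult} this shows that
\[
|\nabla\theta||\nabla^2u|\equiv|\nabla^2\theta||\nabla u|\equiv|\nabla^3\theta||u|\equiv|\nabla\theta||f|\equiv0 .
\]
The equation then gives $|\nabla\theta||\nabla p|\equiv0$. Put $\tilde u=Xu-u^1\nabla^\perp\theta\in H^2$. By Leibniz' rule,
\[
\nabla^2\tilde u\equiv X\nabla^2u,\qquad\nabla Xp\equiv X\nabla p,\qquad\text{and so}\qquad-\mu\Delta\tilde u+\nabla Xp\equiv Xf\equiv0 .
\]
The field $\tilde u$ is solenoidal, because $\Div Xu=\nabla\theta\cdot\prt_yu=\Div(u^1\nabla^\perp\theta)$. Its boundary values are $0$ and $g'e_2$. Hence (S2) yields $X\nabla^2u\equiv0$ and $X\nabla p\equiv0$.

In any third derivative of $u$ or second derivative of $p$ we may therefore replace each $\prt_x$ by $-\theta\prt_y$. Apply $\prt_y$ to the momentum equation and $\prt_y^2$ to the divergence constraint. With the bounded vector $e=(-\theta,1)$ we obtain
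\[
-\mu|e|^2\prt_y^3u+e\,\prt_y^2p\equiv0,\qquad e\cdot\prt_y^3u\equiv0 .
\]
The scalar product of the first relation with $e$ gives $\prt_y^2p\equiv0$. Then also $\prt_y^3u\equiv0$, which finishes the proof.
\end{proof}

\subsection{Regularity of $u$, $p$ and $h$}

\begin{prop}\label{reg}
Let $(h,v)$ be given by Proposition~\ref{exist}, let $u=P_hv$ and let $T<T_\delta$. There is a pressure $p$ such that $(u,p,h)$ is a strong solution on $[0,T]$, and the left-hand side of \eqref{mainest} is $\lesssim Z^2$.
\end{prop}

\begin{proof}
{\bf Step 1. The bounds in $L^\infty(0,T)$.}
Fix a time at which \eqref{eq} holds, $\dot v\in V$ and $\dot h\in H^2$. Test functions with $\gamma w=0$ show that $u$, together with some $p\in L^2$, is a weak solution of \eqref{stokes} with
\[
f=-\rho_f(P_h\dot v+Q)\in L^{3/2},\qquad g=\dot h .
\]
Since $h\in H^3\subset C^2$, (S1) gives $u\in W^{2,3/2}\subset L^\infty$. Then $f\in L^2$, and (S1) gives $(u,p)\in H^2\times H^1$. By \eqref{dt}, the fluid equation holds almost everywhere.

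Adding a constant to $p$ adds the same constant to $\phi$, so we can normalize $p$ by $\int_\T\phi=0$. Apply (S2) and absorb the term $\eps\n u_{H^2}$ from Lemma~\ref{quad}. With \eqref{dt} and \eqref{green} we find
\begin{equation}\label{S}
\n u_{H^2}+\n p_{H^1}+\n{\prt_tu}_{L^2}+\n\phi_{H^{1/2}}\lesssim S:=\n{\dot v}_H+\n{\dot h}_{H^2}+\n v_V^2\lesssim Z .
\end{equation}
Comparing \eqref{green} with \eqref{eq} for $w=\ell g$ gives
\[
\int_\T(\rho_s\ddot h-\phi)g+k(h,g)=0
\]
for all $g\in H^2$ with mean zero. By the normalization, the same holds for constant $g$. This is the beam equation. Since $\n{\ddot h}_{L^2}\le\n{\dot v}_H$, it gives $\n h_{H^4}\lesssim Z$. Thus $(u,p,h)$ is a strong solution, and all the $L^\infty_t$ bounds in \eqref{mainest} hold. By interpolation,
\begin{equation}\label{half}
\n h_{H^3}+\n{\dot h}_{L^\infty}+\n u_{L^\infty}+\n u_{H^1}\lesssim Z^{1/2}.
\end{equation}

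{\bf Step 2. Half a derivative more for the beam velocity.}
Let $\Lambda_n$ be the Fourier multiplier on $\T$ with symbol $|\kappa|\mathbf 1_{\{|\kappa|\le n\}}$. Multiply the beam equation by $\Lambda_n\ddot h$ and integrate by parts in time:
\[
\int_0^Tk(\dot h,\Lambda_n\dot h)=\Big[k(h,\Lambda_n\dot h)\Big]_0^T+\int_0^T\!\!\int_\T(\rho_s\ddot h-\phi)\Lambda_n\ddot h .
\]
Here $|k(h,\Lambda_n\dot h)|\lesssim\n h_{H^3}\n{\dot h}_{H^2}\lesssim Z^2$, and $\n{\ddot h}_{H^{1/2}}\lesssim\n{\dot v}_V$ by the trace theorem. Let $n\to\infty$ and use \eqref{energy}, \eqref{keyest} and \eqref{S}:
\[
\int_0^T\n{\dot h}_{H^{5/2}}^2\lesssim Z^2+\int_0^T\big(\n{\dot v}_V^2+S^2\big)\lesssim Z^2+\int_0^T\n{\dot h}_{H^2}^2<\infty .
\]
Since $\n{\dot h}_{H^2}^2\le\eps\n{\dot h}_{H^{5/2}}^2+C_\eps\n v_V^2$, the last integral can be absorbed. Therefore
\begin{equation}\label{gain}
\int_0^T\big(\n{\dot h}_{H^{5/2}}^2+S^2\big)\lesssim Z^2 .
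\end{equation}

{\bf Step 3. The remaining bounds.}
Recall that $\hat\xi=z\dot h$. Leibniz' rule, \eqref{mult} and \eqref{interp} give
\[
\n{u\cdot\nabla u}_{H^1}\lesssim\big(\n u_{L^\infty}+\n u_{H^1}\big)\n u_{H^2},\qquad
\n{\xi u^1}_{H^2}\lesssim\n{\dot h}_{L^\infty}\n u_{H^2}+\n{\dot h}_{H^2}\n u_{H^1}.
\]
We insert these bounds in \eqref{dt} and in Lemma~\ref{third}, and use \eqref{half}. For almost every $t$ we obtain
\[
\n{\prt_tu}_{H^1}+\n u_{H^3}+\n{\nabla p}_{H^1}\lesssim\n{\dot v}_V+\n{\dot h}_{H^{5/2}}+Z^{1/2}\n u_{H^2}+Z\n v_V .
\]
By \eqref{interp} applied to $u$ and $\nabla u$, we have $Z^{1/2}\n u_{H^2}\le\eps\n u_{H^3}+C_\eps Z\n v_V$. Absorb the first term, square and integrate. Then \eqref{energy}, \eqref{keyest}, \eqref{S} and \eqref{gain} give
\[
\int_0^T\big(\n{\prt_tu}_{H^1}^2+\n u_{H^3}^2+\n p_{H^2}^2\big)\lesssim Z^2 .
\]
Finally, by \eqref{interp} and \eqref{S},
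\[
\int_0^T\big(\n u_{H^{5/2}}^4+\n p_{H^{3/2}}^4\big)\lesssim Z^2\int_0^T\big(\n u_{H^3}^2+\n p_{H^2}^2\big)\lesssim Z^4 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Proposition~\ref{unique}, the strong solutions of Proposition~\ref{reg} for different $\delta$ agree on their common intervals. They define a unique strong solution on $[0,T^*)$, where $T^*=\sup_\delta T_\delta$.

Suppose that $T^*<\infty$. By \eqref{holder}, $\min_xh$ extends continuously to $[0,T^*]$. It is positive before $T^*$ and equals $\delta$ at $T_\delta$, for every small $\delta$. Hence it vanishes at $T^*$.

If $T<T^*$ and $h\ge h_{\min}$ on $[0,T]\times\T$, choose $\delta=h_{\min}/2$. Then $T<T_\delta$ by the last assertion of Proposition~\ref{exist}. Proposition~\ref{reg} gives \eqref{mainest}, with a constant that depends only on $\delta$, $R$ and the fixed parameters. \qed

\begin{rmk}[The norm of $h_0$ in the constant]\label{rem:constant}
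This remark is not part of the proof. It shows that \eqref{mainest} cannot hold uniformly for heights $h_0$ that are only bounded in $L^2$.

Choose $\psi\in C_c^\infty(-1,1)$ with $\psi(s)=1-s^4$ for $|s|\le\frac12$ and $0\le\psi\le\frac{15}{16}$ elsewhere. For large $\lambda$ take
\[
u_0=0,\qquad h_1=0,\qquad h_0(x)=1+\lambda\psi(\lambda^2x)\quad(|x|\le L/2).
\]
Then $\n{h_0}_{L^2}=O(1)$, $Z=O(\lambda^8)$, and $h\ge\frac12$ for a short time. Suppose that \eqref{mainest} held with $C$ independent of $\lambda$. Along a suitable sequence $t\downarrow0$, and after pulling back, $(\prt_tu,p,\ddot h)$ would converge weakly to some $(A,q,c)$ of norm $O(\lambda^8)$ in $L^2(\Om_{h_0})\times H^1(\Om_{h_0})\times L^2(\T)$. Since $u(t)\rightharpoonup0$ in $H^2$, the beam equation gives
\[
Kh_0=q|_{y=h_0}-\rho_sc .
\]

Let $\zeta(y)=\zeta_0((y-1)/\lambda)$, where $\zeta_0\in C_c^\infty(\frac{15}{16},1)$ is nonnegative and nonzero. The set $\Om_{h_0}\cap\{\zeta\ne0\}$ has area $O(\lambda^{-1})$. It lies over the interval where $h_0=1+\lambda-\lambda^9x^4$. Differentiating the identity $\int_\T\dot h\,\zeta(h)=\int_{\Om_h}(u\cdot e_2)\zeta'$ in time and letting $t\downarrow0$ gives
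\[
\int_\T c\,\zeta(h_0)=\int_{\Om_{h_0}}(A\cdot e_2)\zeta'=O(\lambda^{13/2}).
\]
The field $F=\frac{x\zeta(y)}{4(1+\lambda-y)}e_1$ satisfies $F\cdot\nu=\zeta(h_0)$ on the top and $|F|+|\Div F|=O(\lambda^{-1})$. Hence
\[
\int_\T q|_{y=h_0}\,\zeta(h_0)=\int_{\Om_{h_0}}\Div(qF)=O(\lambda^{13/2}).
\]
On the other hand, $Kh_0=-24\alpha\lambda^9+O(\lambda^5)$ on that interval, and $\int_\T\zeta(h_0)$ is a positive multiple of $\lambda^{-2}$. So $\int_\T\zeta(h_0)Kh_0$ has exact order $\lambda^7$, which is a contradiction.
\end{rmk}

\begin{thebibliography}{99}
\small
\bibitem{BT1} M.~Badra and T.~Takahashi, {\em Gevrey regularity for a system coupling the Navier--Stokes system with a beam equation}, SIAM J. Math. Anal. 51 (2019).

\bibitem{BT2} M.~Badra and T.~Takahashi, {\em Gevrey regularity for a system coupling the Navier--Stokes system with a beam: the non-flat case}, arXiv:1910.07301.

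\bibitem{BMSS} D.~Breit, P.~R.~Mensah, S.~Schwarzacher and P.~Su, {\em Well-posedness theorems in fluid-structure interaction: perfectly elastic shells}, arXiv:2605.14357.

\bibitem{CGH} J.-J.~Casanova, C.~Grandmont and M.~Hillairet, {\em On an existence theory for a fluid-beam problem encompassing possible contacts}, arXiv:1912.06396.

\bibitem{Galdi} G.~P.~Galdi, {\em An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GH} C.~Grandmont and M.~Hillairet, {\em Existence of global strong solutions to a beam-fluid interaction system}, Arch. Ration. Mech. Anal. 220 (2016), 1283--1333; arXiv:1504.00830.

\bibitem{GHL} C.~Grandmont, M.~Hillairet and J.~Lequeurre, {\em Existence of local strong solutions to fluid-beam and fluid-rod interaction systems}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 36 (2019).

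\bibitem{Lad} O.~A.~Ladyzhenskaya, {\em The Mathematical Theory of Viscous Incompressible Flow}, 2nd ed., Gordon and Breach, 1969.

\bibitem{LR} D.~Lengeler and M.~R\r{u}\v{z}i\v{c}ka, {\em Global weak solutions for an incompressible Newtonian fluid interacting with a linearly elastic Koiter shell}, arXiv:1207.3696.

\bibitem{Lions} J.-L.~Lions, {\em Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{Liu} Y.~Liu, {\em Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam}, arXiv:2610.22090.

\bibitem{MS} B.~Muha and S.~Schwarzacher, {\em Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions}, arXiv:1906.01962.

\bibitem{SSr} S.~Schwarzacher and M.~Sroczinski, {\em Weak-strong uniqueness for an elastic plate interacting with the Navier--Stokes equation}, arXiv:2003.04049.

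\bibitem{SS} S.~Schwarzacher and P.~Su, {\em Existence of strong solutions for a perfect elastic beam interacting with Navier--Stokes equations}, arXiv:2308.04253. Statement numbers refer to the arXiv version.
\end{thebibliography}

\end{document}
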